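\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{propos}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\disc}{\mathbb{D}}
\newcommand{\half}{\mathbb{H}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\tmu}{\tilde{\mu}}
\newcommand{\tA}{\tilde{A}}
\newcommand{\Tk}{T_\mu^{(k)}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\title{Sharp norm estimates for generalized Toeplitz operators on Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\Tk$, $k\ge0$, be the generalized Toeplitz operators of Engli\v{s} and Su\'arez with a positive measure as symbol. We prove that their norms are at most a constant, independent of $k$, times the Carleson norm of $\mu$. This bound and the known lower bound of order $1/k$ are both optimal. We also determine, up to constants, the size of $\|\Tk\|$ as $k\to\infty$ for each fixed $\mu$, and the sharp dependence on $k$ of all the Schatten norms. The results hold for every standard weight, and the sharp operator norm bounds extend to the unit ball.
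\end{abstract}

\section{Introduction and preliminaries}

Fix $\alpha>-1$ and put $\nu=\alpha+2$. Let $A^2_\alpha$ be the Bergman space of the disc $\disc$ for the measure $(\alpha+1)(1-|z|^2)^\alpha dA$, where $dA$ is normalized area. Throughout, $k\ge0$ is an integer and
$$N=k+1 .$$
The constants implicit in $\lesssim$ and $\approx$ may depend on $\alpha$, and later on the Schatten exponent or the dimension, but never on $k$ or on the measure. The functions $e_k=\gamma_kw^k$, with $\gamma_k^2=\Gamma(k+\nu)/(k!\,\Gamma(\nu))$, form an orthonormal basis. The sequence $\gamma_k$ increases, and $\gamma_k^2\approx N^{\nu-1}$. Write $E_k$ for the orthogonal projection onto $\mathbb{C}e_k$, and
$$
\varphi_z(w)=\frac{z-w}{1-\bar zw},\qquad
\kappa_z(w)=\frac{(1-|z|^2)^{\nu/2}}{(1-\bar zw)^\nu},\qquad
U_zf=(f\circ\varphi_z)\,\kappa_z .
$$
Each $U_z$ is a self-adjoint unitary.

Unless stated otherwise, $\mu$ is a positive Borel measure on $\disc$, finite on compact sets, and $d\tmu=(1-|z|^2)^{-\nu}d\mu$. We study the operators
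$$
\Tk=\int U_zE_kU_z\,d\tmu(z),\quad\text{that is,}\quad
\la \Tk f,f\ra=\int|\la f,U_ze_k\ra|^2\,d\tmu(z).
$$
We put $\|\Tk\|=\infty$ if this form is unbounded. For $k=0$ we get the usual Toeplitz operator $T_\mu$. The Berezin transform of an operator $Q$ is $B_0(Q)(w)=\la Q\kappa_w,\kappa_w\ra$, and $B_0(\mu):=B_0(T_\mu)$. The measure $\mu$ is a Carleson measure exactly when $B_0(\mu)$ is bounded.

Engli\v{s} \cite{eng} introduced operators of this kind for $d\mu=a\,dA$ with $a\in L^\infty$, and his results give the bound $\|a\|_\infty$ for every $k$ when $\alpha=0$. Su\'arez \cite[Thm.~4.2]{sua} considered measures and proved, for $\alpha=0$, that
\begin{equation}\label{old}
\frac{c}{k+2}\,\|B_0(\mu)\|_\infty\le\|\Tk\|\le4(k+2)\,\|B_0(\mu)\|_\infty .
\end{equation}
He asked whether these orders of growth in $k$ are correct, singling out the upper one. We give a complete answer: for every $\alpha>-1$,
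\begin{equation}\label{new}
\frac{c}{k+1}\,\|B_0(\mu)\|_\infty\le\|\Tk\|\le C\,\|B_0(\mu)\|_\infty ,
\end{equation}
and each side is attained, up to a constant, by a measure that does not depend on $k$.

After \cite{sua}, Xu and Yu \cite{xy} characterized when $\Tk$ lies in the Schatten class $\mathcal S_p$ for $1\le p<\infty$, and gave a sufficient condition for $0<p<1$. The coefficients $\la f,U_ze_k\ra$ are also wavelet transforms with Laguerre wavelets. In that setting Abreu and Speckbacher \cite{as} obtained concentration estimates on sets, with constants that depend on $k$. Function symbols with more general windows are treated in \cite{ddmo} and \cite{myzz}. We know of no earlier improvement of the dependence on $k$ in \eqref{old}.

The paper is arranged as follows. In Section 2 we write $\la f,U_ze_k\ra$ as an integral over a staircase contour and estimate each step. For this we combine a $TT^*$ argument with van der Corput's lemma, as is customary for maximal oscillatory integrals (compare \cite{car}). Section 3 contains the main results. There we prove a refinement of \eqref{new}, extend Engli\v{s}'s theorem to Carleson measures, and show that for large $k$ the norm $\|\Tk\|$ is governed by the mass of $\tmu$ on very small and on very large hyperbolic discs. In Section 4 we obtain two-sided Schatten norm estimates for all $0<p<\infty$, which include a necessary and sufficient condition for $p<1$. Section 5 treats the ball, and Section 6 gives the examples that prove optimality.

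We shall use some standard facts. Let $d\tA=(1-|z|^2)^{-2}dA$ and $D(v,r)=\{z:|\varphi_v(z)|\le r\}$. Then $\tA(D(v,r))=r^2/(1-r^2)$, and
\begin{equation}\label{three}
\frac13\le\frac{1-|u|^2}{1-|v|^2}\le3\qquad\text{for }u\in D(v,1/2).
\end{equation}
The operators $U_vU_z$ and $U_{\varphi_v(z)}$ differ by a rotation and a unimodular constant, so
\begin{equation}\label{cov}
U_v(U_zE_kU_z)U_v=U_{\varphi_v(z)}E_kU_{\varphi_v(z)} .
\end{equation}
By the reproducing property,
\begin{equation}\label{ber}
B_0(\Tk)(w)=\int b_k(\varphi_w(z))\,d\tmu(z),\quad\text{where } b_k(u)=\gamma_k^2|u|^{2k}(1-|u|^2)^\nu .
\end{equation}
Since $\gamma_k^2\approx N^{\nu-1}$,
\begin{equation}\label{bk}
b_k\lesssim\frac1N\ \text{ on }\disc,\qquad
b_k(u)\gtrsim\frac1N\ \text{ if }\ \frac1{288N}\le1-|u|^2\le\frac1{2N}.
\end{equation}
Finally, we measure the size of $\mu$ at the scale $0<r<1$ by
$$
\omega_\mu(r)=(1-r)\sup_{v\in\disc}\tmu(D(v,r)).
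$$

\section{A staircase contour in the half-plane}

Let $\half$ be the upper half-plane and $\psi(\zeta)=(\zeta-i)/(\zeta+i)$. For $g\in A^2_\alpha$ put $f(\zeta)=g(\psi(\zeta))(\zeta+i)^{-\nu}$. A change of variables gives
\begin{equation}\label{normf}
\iint_{\half}|f(t+is)|^2s^{\nu-2}\,dt\,ds\approx\|g\|^2 .
\end{equation}
For $z=x+iy\in\half$ define
$$
H_z(\zeta)=(\zeta-\bar z)^{\nu-2}\left(\frac{\zeta-\bar z}{\zeta-z}\right)^{N},\qquad
F(z)=y^{1-\nu/2}\oint f(\zeta)H_z(\zeta)\,d\zeta ,
$$
where the integral is over any positively oriented Jordan contour in $\half$ around $z$.

\begin{lemma}\label{cauchy}
$|\la g,U_{\psi(z)}e_k\ra|=|F(z)|/(\pi\gamma_k)$ for all $z\in\half$.
\end{lemma}

\begin{proof}
Let $a=\psi(z)$, and let $\zeta=\zeta(u)$ be the inverse of $u=(\zeta-z)/(\zeta-\bar z)$. The automorphism $u\mapsto\psi(\zeta(u))$ of $\disc$ sends $0$ to $a$, so it equals $\varphi_a(\lambda u)$ with $|\lambda|=1$. Its derivative has modulus $4y|\zeta+i|^{-2}|1-u|^{-2}$, and $|\kappa_a|=|\varphi_a'|^{\nu/2}$. Therefore, up to a unimodular constant,
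$$
(U_ag)(\lambda u)=(4y)^{\nu/2}f(\zeta(u))(1-u)^{-\nu}.
$$
The $k$-th Taylor coefficient of this function has modulus $\gamma_k|\la U_ag,e_k\ra|$. Compute it by Cauchy's formula, substituting $1-u=2iy/(\zeta-\bar z)$ and $du=2iy(\zeta-\bar z)^{-2}d\zeta$. The result has modulus $|F(z)|/\pi$.
\end{proof}

In the rest of the section we work in the strip $S=\{z:1\le\operatorname{Im}z<2\}$. Let $J$ be the integer with $2N\le2^J<4N$. For $0\le j\le J$ set
$$
R_j=2^j,\qquad\eta_j=\frac{R_j^2}{2N},\qquad\epsilon_j=R_j^{-1/4}+\Big(\frac{R_j}{N}\Big)^{1/8}.
$$
Then $\eta_j\le2R_j$ and $\sum_j\epsilon_j\lesssim1$. For $z=x+iy\in S$ let
$$
X_0(z)=[x-1,x+1],\qquad X_j(z)=\{t\in\mathbb R:R_j/2\le|t-x|\le R_j\}\quad(1\le j\le J).
$$
Our contour consists of
\begin{itemize}
\item the \emph{steps} $X_j(z)+i\eta_j$, for $0\le j\le J$;
\item the \emph{risers} $x\pm R_j+i[\eta_j,4\eta_j]$, for $0\le j\le J$;
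\item the \emph{lid} $[x-R_J,x+R_J]+4i\eta_J$, to which we assign the index $J$.
\end{itemize}
These pieces form a Jordan curve because $\eta_{j+1}=4\eta_j$. It encloses $z$ because $\eta_0\le1/2$ and $4\eta_J\ge4R_J\ge8$. The steps are traversed from left to right.

For real $t$ let $P_z(t)=y/|t-z|^2$, and let $\theta_z(t)$ be a continuous argument of the unimodular number $(t-\bar z)/(t-z)$. Then $\theta_z'=-2P_z$.

\begin{lemma}\label{size}
Let $z\in S$ and $R=R_j$.
\begin{enumerate}
\item[(i)] On the pieces of index $j$ we have $|H_z|\lesssim R^{\nu-2}$.
\item[(ii)] For $t\in X_j(z)$ we have $P_z(t)\approx R^{-2}$ and $H_z(t+i\eta_j)=a_z(t)e^{iN\theta_z(t)}$, where $|a_z|+R|a_z'|\lesssim R^{\nu-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\zeta=t+is$ lies on a piece of index $j$, then $s\le2R^2/N\le8R$ and
$$R/2\le|\zeta-z|\le|\zeta-\bar z|\le11R .$$
Hence
$$
\left|\frac{\zeta-\bar z}{\zeta-z}\right|^2=1+\frac{4ys}{|\zeta-z|^2}\le1+\frac{64}N ,
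$$
which gives (i). For $t\in X_j(z)$ we have $|t-z|\approx R$, so $P_z(t)\approx R^{-2}$. With $\zeta=t+i\eta_j$, logarithmic differentiation of $a_z(t)=H_z(\zeta)e^{-iN\theta_z(t)}$ gives
$$
\frac{a_z'(t)}{a_z(t)}=\frac{\nu-2}{\zeta-\bar z}-2iNy\,\frac{\eta_j^2-2i\eta_j(t-x)}{(\zeta-z)(\zeta-\bar z)|t-z|^2}.
$$
The modulus of this expression is $\lesssim R^{-1}+N\eta_jR^{-3}\lesssim R^{-1}$.
\end{proof}

\begin{lemma}\label{osc}
Let $z,z'\in S$, $R=R_j$, and
$$
G_j(z,z')=\int_{X_j(z)\cap X_j(z')}H_z(t+i\eta_j)\overline{H_{z'}(t+i\eta_j)}\,dt .
$$
Then $G_j(z,z')=0$ if $|z-z'|>3R$, and in all cases
$$
|G_j(z,z')|\lesssim R^{2\nu-2}\min\big\{R^{-1},\,(N|z-z'|)^{-1/2}\big\}.
$$
\end{lemma}

\begin{proof}
The first assertion is clear, and the bound $R^{2\nu-3}$ follows from Lemma \ref{size}(i). Assume $z\ne z'=x'+iy'$ and put $\phi=N(\theta_z-\theta_{z'})$. Then
$$
\phi'=2N(P_{z'}-P_z)=2NP_zP_{z'}\,q,\qquad q(t)=\frac{|t-z|^2}{y}-\frac{|t-z'|^2}{y'} .
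$$
The real polynomial $q=c_2t^2+c_1t+c_0$ satisfies
$$
\Delta:=c_1^2-4c_2c_0=\frac{4|z-z'|^2}{yy'}\ge|z-z'|^2 .
$$
So its zero set $Z$ consists of one or two real points. Factoring $q$ shows that $|q(t)|\ge\frac12\sqrt\Delta\,\dist(t,Z)$. Thus on $X_j(z)\cap X_j(z')$,
$$
|\phi'(t)|\gtrsim\lambda\dist(t,Z),\qquad\lambda:=N|z-z'|R^{-4}.
$$

Let $L$ be any interval in $X_j(z)\cap X_j(z')$, and remove the points within $\lambda^{-1/2}$ of $Z$. The numerator of the rational function $\phi''$ has degree at most $5$. So what remains of $L$ splits into a bounded number of intervals on which $\phi'$ is monotone and $|\phi'|\gtrsim\lambda^{1/2}$. On each of them, van der Corput's lemma \cite[Ch.~VIII, Prop.~2]{ste} bounds the integral of $e^{i\phi}$ by $3/\min|\phi'|$. Consequently
$$\Big|\int_Le^{i\phi}\,dt\Big|\lesssim\lambda^{-1/2}.$$
The set $X_j(z)\cap X_j(z')$ has at most four components. On each one, the supremum and the total variation of $a_z\overline{a_{z'}}$ are $\lesssim R^{2\nu-4}$, by Lemma \ref{size}(ii). Integration by parts gives $|G_j(z,z')|\lesssim R^{2\nu-4}\lambda^{-1/2}$, as required.
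\end{proof}

The pseudo-hyperbolic distance of $\half$ is $\varrho(z,z')=|z-z'|/|z-\overline{z'}|$, and it satisfies $1-\varrho^2=4yy'/|z-\overline{z'}|^2$. Let $\sigma$ be a positive measure on $\half$, and let $W<\infty$ be such that
\begin{equation}\label{hyp}
(1-r)\,\sigma\{z:\varrho(v,z)\le r\}\le W\big(1+Nr(1-r)\big)^{1/4}\qquad(v\in\half,\ 0<r<1).
\end{equation}

\begin{lemma}\label{count}
Let $M(d)=\sup_{z\in S}\sigma\{z'\in S:|z-z'|\le d\}$. Then
$$
M(d)\lesssim W(Nd)^{1/4}\ \ \text{if }\tfrac1N\le d\le1,\qquad
M(d)\lesssim WN^{1/4}d^{3/4}\ \ \text{if }1\le d\le24N.
$$
\end{lemma}

\begin{proof}
Let $z,z'\in S$ with $|z-z'|\le d$. If $d\le1$, then $\varrho(z,z')\le d/2$, and we use \eqref{hyp} with $r=d/2$. If $d\ge1$, take $v=x+id$. Then
$$1-\varrho(v,z')^2\ge\frac{4d}{d^2+(d+2)^2}\ge\frac2{5d},$$
and we use \eqref{hyp} with $r=1-1/(5d)$.
\end{proof}

\begin{propos}\label{strip}
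Let $I(\eta)=\int_{\eta/2}^{5\eta}\int_{\mathbb R}|f(t+is)|^2s^{\nu-2}\,dt\,ds$. Under the hypothesis \eqref{hyp},
$$
N^{1-\nu}\int_S|F|^2\,d\sigma\lesssim W\sum_{j=0}^J\epsilon_j\,I(\eta_j).
$$
\end{propos}

\begin{proof}
Let $V(z)$ denote the integral of $fH_z$ over the steps of index $j$, over one of the risers of index $j$, or (if $j=J$) over the lid. It is enough to prove
\begin{equation}\label{piece}
N^{1-\nu}\int_S|V|^2\,d\sigma\lesssim W\epsilon_j^2\,I(\eta_j).
\end{equation}
Indeed, $y\approx1$ on $S$, so Minkowski's inequality then bounds the quantity in the statement by a constant times
$$W\Big(\sum_j\epsilon_jI(\eta_j)^{1/2}\Big)^2\le W\sum_j\epsilon_j\cdot\sum_j\epsilon_jI(\eta_j).$$

Write $R=R_j$ and $\eta=\eta_j$, and note that $N^{1-\nu}R^{2\nu-2}=(2\eta)^{\nu-1}$. For $\eta\le s\le4\eta$, the sub-mean value property on discs of radius $\eta/2$ gives
\begin{equation}\label{sub1}
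|f(t+is)|^2\lesssim\eta^{-\nu}\int_{\eta/2}^{5\eta}\int_{|t'-t|\le\eta}|f(t'+is')|^2s'^{\,\nu-2}\,dt'\,ds' .
\end{equation}
Integrating in $t$,
\begin{equation}\label{sub2}
\eta^{\nu-1}\int_{\mathbb R}|f(t+is)|^2\,dt\lesssim I(\eta).
\end{equation}

\emph{Steps.} Here $V=\mathcal K[f(\cdot+i\eta)]$, where $\mathcal K:L^2(\mathbb R)\to L^2(S,\sigma)$ is given by
$$\mathcal Ku(z)=\int_{X_j(z)}u(t)H_z(t+i\eta)\,dt .$$
The kernel of $\mathcal K\mathcal K^*$ is the Hermitian function $G_j$. By Schur's test, $\|\mathcal K\|^2\le\sup_{z\in S}\int_S|G_j(z,z')|\,d\sigma(z')$.

Put $d_0=R^2/N$, so that $1/N\le d_0\le4R$ and $R^{-1}=(Nd_0)^{-1/2}$. Split the last integral into the disc $|z-z'|\le d_0$ and the dyadic annuli around it. Lemma \ref{osc} gives
$$
N^{1-\nu}\|\mathcal K\|^2\lesssim\eta^{\nu-1}\sum_d(Nd)^{-1/2}M(d),
$$
where $d$ runs over the numbers $2^ld_0\le6R$ with $l\ge0$. By Lemma \ref{count}, the terms with $d\le1$ are $\lesssim W(Nd)^{-1/4}$, so their sum is $\lesssim WR^{-1/2}$. The terms with $d>1$ are $\lesssim W(d/N)^{1/4}$, so their sum is $\lesssim W(R/N)^{1/4}$. Now \eqref{piece} follows from \eqref{sub2}.

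\emph{Risers.} A riser has length $3\eta$, and $N^{1-\nu}R^{2\nu-4}\eta^{2-\nu}\approx N^{-1}$. So Lemma \ref{size}(i) and \eqref{sub1} give
$$
N^{1-\nu}|V(z)|^2\lesssim\frac1N\int_{\eta/2}^{5\eta}\int_{|t-(x\pm R)|\le\eta}|f(t+is)|^2s^{\nu-2}\,dt\,ds .
$$
For fixed $t$, the points $z\in S$ with $|t-(x\pm R)|\le\eta$ form a set of diameter at most $2\eta+1\le5R$. By Fubini's theorem and Lemma \ref{count}, the left side of \eqref{piece} is
$$\lesssim N^{-1}M(5R)\,I(\eta)\lesssim W(R/N)^{3/4}I(\eta).$$
This suffices, since $R<4N$.

\emph{Lid.} Now $R\approx N$ and $\epsilon_J\ge1$. By Lemma \ref{size}(i) and the Cauchy--Schwarz inequality,
$$|V(z)|^2\lesssim R^{2\nu-3}\int_{|t-x|\le R}|f(t+4i\eta)|^2\,dt .$$
By Fubini's theorem, \eqref{sub2} and Lemma \ref{count}, the left side of \eqref{piece} is $\lesssim R^{-1}M(3R)\,I(\eta)\lesssim W\,I(\eta)$.
\end{proof}

\section{Uniform bounds for Carleson symbols}

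\begin{theo}\label{master}
For every positive measure $\mu$ and every $k\ge0$,
$$
\|\Tk\|\lesssim\sup_{0<r<1}\frac{\omega_\mu(r)}{\big(1+(k+1)\,r(1-r)\big)^{1/4}} .
$$
\end{theo}

\begin{proof}
Call the supremum $W$ and assume it is finite. The image $\sigma$ of $\tmu$ under $\psi^{-1}$ satisfies \eqref{hyp}. So does its image under any dilation, since dilations preserve $\varrho$.

Let $l\in\mathbb Z$. Replacing $f(\zeta)$ by $2^{l\nu/2}f(2^l\zeta)$ turns $F(z)$ into $F(2^lz)$ and $I(\eta)$ into $I(2^l\eta)$. Proposition \ref{strip} therefore gives
$$
N^{1-\nu}\int_{2^lS}|F|^2\,d\sigma\lesssim W\sum_{j=0}^J\epsilon_j\,I(2^l\eta_j).
$$
The strips $2^lS$ partition $\half$. For fixed $j$, each $s>0$ lies in at most four of the intervals $[2^l\eta_j/2,\,5\cdot2^l\eta_j]$, so $\sum_lI(2^l\eta_j)\lesssim\|g\|^2$ by \eqref{normf}. Summing over $l$ and using Lemma \ref{cauchy},
$$
\la\Tk g,g\ra\approx N^{1-\nu}\int_{\half}|F|^2\,d\sigma\lesssim W\|g\|^2\sum_j\epsilon_j\lesssim W\|g\|^2 .\qedhere
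$$
\end{proof}

The next lemma is a form of the classical description of Carleson measures.

\begin{lemma}\label{norms}
$\ \omega_\mu(1/2)\approx\sup_{0<r<1}\omega_\mu(r)\approx\|B_0(\mu)\|_\infty$.
\end{lemma}

\begin{proof}
By \eqref{ber} with $k=0$, we have $\omega_\mu(1/2)\lesssim\|B_0(\mu)\|_\infty$. Also, since $\nu>1$,
$$
B_0(\mu)(v)=\int_0^12\nu r(1-r^2)^{\nu-1}\tmu(D(v,r))\,dr\lesssim\sup_r\omega_\mu(r).
$$
Given $r$, let $r'=(2r+1)/(2+r)$, so that $1-r'\ge(1-r)/3$. If $z\in D(v,r)$, then $D(z,1/2)\subset D(v,r')$. Hence
$$
\frac13\,\tmu(D(v,r))\le\int_{D(v,r')}\tmu(D(w,1/2))\,d\tA(w)\le\frac{6\,\omega_\mu(1/2)}{1-r}.\qedhere
$$
\end{proof}

\begin{theo}\label{main}
There are constants $c,C>0$, depending only on $\alpha$, such that for every positive measure $\mu$ and every $k\ge0$,
$$
\frac c{k+1}\,\|B_0(\mu)\|_\infty\le\|\Tk\|\le C\,\|B_0(\mu)\|_\infty .
$$
\end{theo}

\begin{proof}
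The upper bound follows from Theorem \ref{master} and Lemma \ref{norms}. For the lower bound we use the argument of \cite{sua}. Given $v$, choose $w$ with $1-|\varphi_w(v)|^2=1/(6N)$. By \eqref{three} and \eqref{bk}, $b_k\circ\varphi_w\gtrsim1/N$ on $D(v,1/2)$. So \eqref{ber} gives $\|\Tk\|\gtrsim\tmu(D(v,1/2))/N$, and Lemma \ref{norms} finishes the proof.
\end{proof}

We can now allow measures in Engli\v{s}'s theorem on radial trace class operators. The estimate \eqref{old} would do so only under the stronger assumption $\sum(k+2)|\lambda_k|<\infty$.

\begin{coro}
Let $Q=\sum\lambda_kE_k$ with $\sum|\lambda_k|<\infty$, and let $\mu$ be a complex measure whose variation $|\mu|$ is Carleson. Then
$$
\Big\|\int U_zQU_z\,d\tmu(z)\Big\|\le C\,\|Q\|_{tr}\,\|B_0(|\mu|)\|_\infty .
$$
\end{coro}

\begin{proof}
By the Cauchy--Schwarz inequality and Theorem \ref{main},
$$\int|\la f,U_ze_k\ra\la U_ze_k,g\ra|\,d|\tmu|(z)\le C\|B_0(|\mu|)\|_\infty\|f\|\,\|g\| .$$
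Multiply by $|\lambda_k|$ and sum over $k$.
\end{proof}

For a fixed Carleson measure we can say which part of $\mu$ survives as $k\to\infty$. Define
$$
\Lambda(\mu)=\lim_{r\to0}\omega_\mu(r)+\limsup_{r\to1}\omega_\mu(r).
$$
The first term is the largest mass that $\tmu$ places on arbitrarily small discs. The second is an upper density of $\tmu$ with respect to $\tA$.

\begin{theo}\label{asym}
There are constants $c,C>0$, depending only on $\alpha$, such that for every Carleson measure $\mu$,
$$
c\,\Lambda(\mu)\le\inf_{k\ge0}\|\Tk\|\le\limsup_{k\to\infty}\|\Tk\|\le C\,\Lambda(\mu).
$$
In particular, $\|\Tk\|\to0$ if and only if $\Lambda(\mu)=0$.
\end{theo}

\begin{proof}
The function $\omega_\mu$ is bounded. So, as $k\to\infty$, the quotient in Theorem \ref{master} tends to $0$ uniformly on compact subsets of $(0,1)$. This gives the last inequality.

For the first one, fix $k$. By \eqref{cov},
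$$
\|\Tk\|\ge\la\Tk U_ve_k,U_ve_k\ra\ge\tmu(D(v,r))\min_{|u|\le r}|\la U_ue_k,e_k\ra|^2 .
$$
The minimum tends to $1$ as $r\to0$. Thus $\lim_{r\to0}\omega_\mu(r)\le\|\Tk\|$.

Next let $0<\delta\le\delta_0:=1/(32N)$ and $\ell=16N\delta\le1/2$. Suppose that
$$|w|=1-\ell,\qquad\delta/2<1-|z|\le\delta,\qquad|\arg z-\arg w|\le\ell .$$
Then $\ell\le|1-\bar wz|\le3\ell$, and so
$$
\frac1{288N}\le\frac{(1-|w|^2)(1-|z|^2)}{|1-\bar wz|^2}=1-|\varphi_w(z)|^2\le\frac1{4N}.
$$
By \eqref{ber} and \eqref{bk}, for each such $w$ the set of these points $z$ has $\tmu$-measure $\lesssim N\|\Tk\|$. The annulus $\delta/2<1-|z|\le\delta$ is covered by $\lesssim1/(N\delta)$ such sets. By \eqref{cov}, replacing $\tmu$ by its image under $\varphi_v$ does not change $\|\Tk\|$. Therefore
$$
\tmu\{z:\delta/2<1-|\varphi_v(z)|\le\delta\}\lesssim\|\Tk\|/\delta\qquad(v\in\disc).
$$
Summing over the numbers $\delta=2^{-l}\delta_0\ge1-r$ with $l\ge0$, we get
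$$
\omega_\mu(r)\lesssim\|\Tk\|+(1-r)\,\delta_0^{-1}\omega_\mu(1-\delta_0).
$$
Now let $r\to1$.
\end{proof}

\section{Schatten norms of $\Tk$}

For a positive operator $T$ and $0<p<\infty$ we write $\|T\|_p=(\tr T^p)^{1/p}$, allowing the value $\infty$. If $T$ and $T'$ are positive and compact and $\{v_l\}$ is an orthonormal basis, then for $p\ge1$,
\begin{equation}\label{tr}
\tr T^p\ge\sum_l\la Tv_l,v_l\ra^p\qquad\text{and}\qquad\tr(T+T')^p\ge\tr T^p+\tr T'^{\,p}.
\end{equation}
Both inequalities are reversed for $p\le1$. The first is Jensen's inequality, and the second is due to McCarthy \cite{mcc}.

\begin{lemma}\label{local}
Let $\tau$ be a probability measure on $D(v,1/2)$ and $Y=\int U_zE_kU_z\,d\tau(z)$. Then $\tr Y^p\gtrsim N^{1-p}$ if $p\ge1$, and $\tr Y^p\lesssim N^{1-p}$ if $p\le1$.
\end{lemma}

\begin{proof}
By \eqref{cov} we may take $v=0$. If $|z|\le1/2$ and $|w|=3/2$, then $|\varphi_z(w)|\le8$ and $|\kappa_z(w)|\le4^\nu$. Cauchy's estimate gives
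$$|\la U_ze_k,e_l\ra|\le\frac{\gamma_k}{\gamma_l}\,4^\nu\,8^k\,(2/3)^l .$$
Since $(3/2)^{12}>64$, the numbers $t_l=\la Ye_l,e_l\ra$ satisfy $t_l\le16^\nu(2/3)^l$ for $l\ge12k$. Also $\sum t_l=\tr Y=1$. So there is an integer $K\ge12$, depending only on $\alpha$, with $1/2\le\sum_{l<KN}t_l\le1$.

By H\"older's inequality, $\sum t_l^p\ge2^{-p}(KN)^{1-p}$ when $p\ge1$. When $p\le1$,
$$\sum t_l^p\le(KN)^{1-p}+16^{\nu p}\sum_{l\ge0}(2/3)^{lp}.$$
Apply the first inequality of \eqref{tr} or its reverse.
\end{proof}

Let $\{z_j\}$ be a maximal $1/2$-separated sequence for the pseudo-hyperbolic distance. Choose a Borel partition of $\disc$ into sets $\Omega_j\subset D(z_j,1/2)$. Any disc $D(v,1/2)$ meets a bounded number of the $\Omega_j$. Put $m_j=\tmu(\Omega_j)$ and $m=(m_j)$.

\begin{theo}\label{schatten}
For $0<p<\infty$, every positive measure $\mu$ and every $k\ge0$,
$$
\min\{1,N^{\frac1p-1}\}\,\|m\|_{\ell^p}\lesssim\|\Tk\|_p\lesssim\max\{1,N^{\frac1p-1}\}\,\|m\|_{\ell^p}.
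$$
The same inequalities hold with $\|T_\mu\|_p$ in place of $\|m\|_{\ell^p}$. In particular, $\Tk\in\mathcal S_p$ if and only if $T_\mu\in\mathcal S_p$.
\end{theo}

\begin{proof}
Restrict $\mu$ to the first $n$ sets $\Omega_j$ and let $n\to\infty$. The quadratic forms increase to that of $\Tk$, and by the max-min principle the singular values increase to those of $\Tk$. So we may assume that only finitely many $m_j$ are nonzero, and we discard the others. Then $T:=\Tk=\sum m_jY_j$, where
$$Y_j=\frac1{m_j}\int_{\Omega_j}U_zE_kU_z\,d\tmu(z).$$
Lemma \ref{local} and McCarthy's inequality give the lower bound for $p\ge1$ and the upper bound for $p\le1$.

The other two bounds come from a Berezin--Lieb type argument. The measure $\sum m_j^{-1}\tmu|_{\Omega_j}$ gives bounded mass to every disc $D(v,1/2)$. So Lemma \ref{norms} and Theorem \ref{main} show that $\|\sum Y_j\|\le C_0$, with $C_0$ depending only on $\alpha$. Let $\{v_l\}$ be an orthonormal basis with $Tv_l=s_lv_l$, and put $t_{lj}=\la Y_jv_l,v_l\ra\ge0$. Then
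$$
s_l=\sum_jt_{lj}m_j,\qquad\sum_jt_{lj}\le C_0,\qquad\sum_lt_{lj}=1 .
$$
By H\"older's inequality,
$$
s_l^p\le C_0^{p-1}\sum_jt_{lj}m_j^p\quad(p\ge1),\qquad
\sum_jt_{lj}m_j^p\le C_0^{1-p}s_l^p\quad(p\le1).
$$
Summing over $l$ proves the remaining bounds. Finally, the case $k=0$ says that $\|T_\mu\|_p\approx\|m\|_{\ell^p}$, which is Luecking's theorem \cite{lue}.
\end{proof}

\section{The unit ball}

Let $\ball$ be the unit ball of $\mathbb C^n$ with $n\ge2$. Let $dA$ be normalized volume and $d\zeta$ normalized surface measure on $\partial\ball$. Now put $\nu=n+1+\alpha$ and $d\tA=(1-|z|^2)^{-n-1}dA$. We define $A^2_\alpha$, $\gamma_k$, $\kappa_z$, $U_z$, $\tmu$, $D(v,r)$, $B_0$ and $\Tk$ as before, using the involutions $\varphi_z$ of $\ball$ and
$$E_k=\Pi_k/d_k .$$
Here $\Pi_k$ is the orthogonal projection onto the homogeneous polynomials of degree $k$, and $d_k\approx N^{n-1}$ is its rank. Thus $\tr E_k=1$, as in the disc.

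Formulas \eqref{three}, \eqref{cov} and \eqref{ber} remain true with $b_k(u)=d_k^{-1}\gamma_k^2|u|^{2k}(1-|u|^2)^\nu$. Hence \eqref{bk} holds with the bounds $1/N$ for $b_k$ replaced by $1/N^n$. We also use the standard equivalence $\|B_0(\mu)\|_\infty\approx\sup_v\tmu(D(v,1/2))$; see \cite[Thm.~2.25]{zhu}. In this setting no oscillation is needed, and a Schur test in the style of Forelli and Rudin \cite{fr} suffices.

\begin{theo}\label{ballthm}
For every positive measure $\mu$ on $\ball$ and every $k\ge0$,
$$
(k+1)^{-n}\,\|B_0(\mu)\|_\infty\lesssim\|\Tk\|\lesssim\|B_0(\mu)\|_\infty .
$$
\end{theo}

\begin{proof}
The lower bound is proved exactly as in Theorem \ref{main}. For the upper bound let $h(w)=(1-|w|^2)/|1-w_1|^2$. The identity for $1-\la\varphi_z(u),\varphi_z(w)\ra$ in \cite[Thm.~2.2.2]{rud} gives
\begin{equation}\label{coc}
h_z(u):=\frac{h(\varphi_z(u))}{h(z)}=\frac{1-|u|^2}{|1-\la u,\xi\ra|^2},\qquad\xi=\varphi_z(1,0,\dots,0)\in\partial\ball .
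\end{equation}
Since $1<3/2<n$, the estimates of \cite[Prop.~1.4.10]{rud} yield, for $0\le r<1$ and $\zeta\in\partial\ball$,
\begin{equation}\label{fr}
\int_0^{2\pi}h_z(re^{i\theta}\zeta)^{3/4}\,d\theta\lesssim(1-r)^{1/4},\qquad
\int_{\partial\ball}h_z(r\zeta)^{3/4}\,d\zeta\lesssim(1-r)^{3/4}.
\end{equation}

Let $f\in A^2_\alpha$ and $\Phi(w)=|f(w)|^2(1-|w|^2)^\nu$. Then $\int\Phi\,d\tA\approx\|f\|^2$ and $|U_zf(u)|^2=(1-|u|^2)^{-\nu}\Phi(\varphi_z(u))$. For homogeneous polynomials of degree $k$, the squared $A^2_\alpha$ norm is $\approx N^{n-\nu}$ times the squared $L^2(d\zeta)$ norm. Moreover,
$$(\Pi_kU_zf)(\zeta)=\frac{r^{-k}}{2\pi}\int_0^{2\pi}(U_zf)(re^{i\theta}\zeta)e^{-ik\theta}\,d\theta .$$
Take $\frac1{4N}\le1-r\le\frac1{2N}$, so that $r^{-k}\le2$. The Cauchy--Schwarz inequality and the first estimate in \eqref{fr} give
\begin{align*}
\la U_zE_kU_zf,f\ra&\lesssim N\int_{\partial\ball}\Big(\int_0^{2\pi}\Phi(\varphi_z(re^{i\theta}\zeta))^{1/2}\,d\theta\Big)^2d\zeta\\
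&\lesssim N^{3/4}\int_{\partial\ball}\Phi(\varphi_z(r\zeta))\,h_z(r\zeta)^{-3/4}\,d\zeta .
\end{align*}
Average over these values of $r$ and change variables. With $\Sigma_z=\{w:\frac1{4N}\le1-|\varphi_z(w)|\le\frac1{2N}\}$, we get
$$
\la U_zE_kU_zf,f\ra\lesssim N^{3/4-n}\int_{\Sigma_z}\Phi(w)\Big(\frac{h(z)}{h(w)}\Big)^{3/4}d\tA(w).
$$
We have $w\in\Sigma_z$ if and only if $z\in\Sigma_w$. By Fubini's theorem it remains to show that
\begin{equation}\label{last}
\int_{\Sigma_w}\Big(\frac{h(z)}{h(w)}\Big)^{3/4}d\tmu(z)\lesssim N^{n-3/4}\,\|B_0(\mu)\|_\infty\qquad(w\in\ball).
\end{equation}

By \eqref{coc}, $h(z)^{3/4}\approx\int_{D(z,1/2)}h^{3/4}\,d\tA$. If $z\in\Sigma_w$ and $v\in D(z,1/2)$, then \eqref{three} shows that $\varphi_w(v)$ lies in $\Sigma'=\{u:\frac1{12N}\le1-|u|^2\le\frac3N\}$. So the left side of \eqref{last} is
$$\lesssim\sup_v\tmu(D(v,1/2))\int_{\Sigma'}h_w(u)^{3/4}\,d\tA(u).$$
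The last integral is $\lesssim N^{n-3/4}$ by the second estimate in \eqref{fr}.
\end{proof}

\section{Examples of extremal behaviour}

The following measures show that no power of $N$ in Theorems \ref{main}, \ref{schatten} and \ref{ballthm} can be improved. The disc is the case $n=1$.

\medskip\noindent{\bf Example 1.}
On the disc take $\mu=\delta_0$. Then $\Tk=E_k$, so $\|B_0(\mu)\|_\infty=\|\Tk\|=\|\Tk\|_p=1$ for all $k$ and $p$. This attains the upper bound of Theorem \ref{main}. In Theorem \ref{schatten} it attains the upper bound for $p\ge1$ and the lower bound for $p\le1$.

\medskip\noindent{\bf Example 2.}
Let $n\ge1$ and let $\mu$ be the probability measure that defines $A^2_\alpha$. Then $\tmu$ is a multiple of $\tA$, and \eqref{ber} gives $B_0(\Tk)\equiv\int b_k\,d\tmu=\tr E_k=1$. Since $B_0$ is injective, $\Tk$ is the identity. This attains the upper bound of Theorem \ref{ballthm}.

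\medskip\noindent{\bf Example 3.}
Let $n\ge1$ and define $\mu_j$ by $d\tmu_j=b_j\,d\tA$. By \eqref{ber} and the invariance of $\tA$,
$$
B_0(T^{(k)}_{\mu_0})(w)=\int(b_k\circ\varphi_w)\,b_0\,d\tA=\int b_k\,(b_0\circ\varphi_w)\,d\tA=B_0(T_{\mu_k})(w).
$$
Hence $T^{(k)}_{\mu_0}=T_{\mu_k}$. (For $n=1$ and $\alpha=0$ this is a case of \cite[Prop.~2.7]{sua}.) The operator $T_{\mu_k}$ is a constant multiple of the Toeplitz operator with symbol $b_k$, so its norm is $\lesssim\|b_k\|_\infty\lesssim N^{-n}$.

Let $\mu$ be the restriction of $\mu_0$ to $D(0,1/2)$. Then
$$
\|\Tk\|\lesssim N^{-n},\qquad\text{while}\qquad\|B_0(\mu)\|_\infty\approx1\quad\text{and}\quad\tr\Tk\approx1 .
$$
This attains the lower bounds of Theorems \ref{main} and \ref{ballthm}. On the disc we also have $\|m\|_{\ell^p}\approx1$. For a positive operator $T$, the inequality $\tr T^p\le\|T\|^{p-1}\tr T$ holds if $p\ge1$ and is reversed if $p\le1$. So $\|\Tk\|_p\lesssim N^{1/p-1}$ for $p\ge1$, and $\|\Tk\|_p\gtrsim N^{1/p-1}$ for $p\le1$. This attains the two remaining bounds of Theorem \ref{schatten}.

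\medskip
We have not determined the best numerical constants. In the resulting inequality $\|\Tk\|\le C\|T_\mu\|$ one cannot take $C=1$. Indeed, for $n=1$, $\alpha=0$ and $\tmu=\delta_0+\delta_z$, we have $\|\Tk\|=1+|\la U_ze_k,e_k\ra|$. When $|z|^2=4/5$ this equals $6/5$ for $k=0$ and $32/25$ for $k=1$.

\end{document}
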